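\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\pa}{\partial}
\newcommand{\me}{\mathrm{e}}
\newcommand{\ord}{\operatorname{ord}}

\title{Symmetries of All Orders of Diatomic and Polyatomic Molecular Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Generalized symmetries of arbitrary order are studied for chains with nearest
neighbor pair forces. The forces may depend freely on the site and on time, and
need not be Hamiltonian. A single non-point local symmetry forces the chain,
locally in time, to be linear or equivalent to the Toda lattice. The known bound
of five on the dimension of the point symmetry algebra of a nonlinear diatomic
chain therefore holds for all local symmetries, with the Toda lattice as the only
exception. For polyatomic chains the sharp bound is $\max(5,2d+1)$, where $d$ is
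the least distance between two anharmonic bonds.
\end{abstract}

\section{Introduction}

Our aim is to find out which nonlinear molecular chains have symmetries other
than Lie point ones. The starting point is the diatomic model
\begin{equation}\label{di}
\ddot x_n=F_n(\xi_n,t)+G_n(\eta_{n-1},t),\qquad
\ddot y_n=K_n(\xi_n,t)+P_n(\eta_n,t),
\end{equation}
with $\xi_n=y_n-x_n$ and $\eta_n=x_{n+1}-y_n$. Lafortune, Tremblay and
Winternitz \cite{LTW} classified its intrinsic point symmetries. They found that
for nonlinear forces these form an algebra of dimension at most five. We prove
that the same bound holds for the generalized symmetries of all orders, unless
the chain is a Toda lattice in disguise.

Setting $u_{2n}=x_n$, $u_{2n+1}=y_n$ and $r_n=u_{n+1}-u_n$ turns (\ref{di}) into
\begin{equation}\label{diff}
\ddot u_n=A_n(t,r_n)+B_n(t,r_{n-1}),\qquad n\in\mathbb Z .
\end{equation}
Most of the article deals with the larger class of all pair forces,
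\begin{equation}\label{chain}
\ddot u_n=f_n\equiv A_n(t,u_n,u_{n+1})+B_n(t,u_{n-1},u_n),
\end{equation}
which also contains chains on a substrate. By the Toda lattice we mean
\begin{equation}\label{toda}
\ddot u_n=\varepsilon_n\me^{r_n}-\varepsilon_{n-1}\me^{r_{n-1}},\qquad
\varepsilon_n=\pm1,
\end{equation}
with any choice of the signs.

We write $\pa_m=\pa/\pa u_m$ and make the following assumptions.
\begin{enumerate}
\item The forces are real and smooth, and $t$ ranges over an open interval $I$.
\item The forces $A_n$, $B_{n+1}$ of bond $n$ are defined on an open set whose
section at each time is convex and nonempty. Two bonds sharing an atom allow the
same range for its displacement. For (\ref{diff}) the sections are strips, with
$r_n$ in an interval.
\item The chain is strongly coupled, as in \cite{LTW}. That is, among the
coefficients
\begin{equation}
a_n=\pa_{n+1}f_n,\qquad b_n=\pa_{n-1}f_n,\qquad c_n=\pa_nf_n,
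\end{equation}
$a_n$ and $b_n$ vanish nowhere.
\end{enumerate}
We assume no periodicity in $n$ and no relation between $A_n$ and $B_{n+1}$.

Point symmetries of related chains were classified in \cite{LW,GLW}, and the
general form of a point symmetry was established in \cite{LWY}. For higher
symmetries the closest result is Yamilov's classification of Toda type equations
\cite{Y93,Y06}. It permits velocity dependent forces, but excludes explicit
dependence on $n$ and $t$, and it requires symmetries and conservation laws of
high order. Levi and Yamilov \cite{LY} derived necessary conditions for higher
symmetries of first order, site dependent lattices. Here we assume only one
non-point symmetry, of any order. A test at a fixed order would not settle the
question, since for some periodic lattice equations the order of the simplest
higher symmetry grows with the period \cite{GHY}.

The method belongs to the symmetry approach of Shabat and his school
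\cite{MSS,Y06}, in which a higher symmetry yields canonical conservation laws.
We generate these from the logarithmic derivative of a formal solution of the
linearized equation, an idea of Chen, Lee and Liu \cite{CLL}; see also \cite{HY}.
We expand in the time derivative rather than in the lattice shift. The resulting
densities depend neither on the order of the symmetry nor on any period of the
chain.

The plan is as follows. Section~2 introduces local symmetries and allowed
transformations. In Section~3 the determining equations are put in operator
form, and in Section~4 we extract conservation laws from them. These lead to two
cases, solved in Sections~5 and 6, and so to the main result, Theorem~1.
Section~7 gives all local symmetries of the Toda lattice. The dimension bounds
are obtained in Section~8. Section~9 contains a summary and an example.

\section{Local symmetries and allowed transformations}

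A \emph{local function} is a smooth function of $t$ and of finitely many of the
variables $u_m$ and $v_m=\dot u_m$. The velocities are unrestricted. By
convexity, a local function is independent of any $u_m$ or $v_m$ in which its
derivative vanishes. The total time derivative is
\[
D=\pa_t+\sum_m\left(v_m\pa_{u_m}+f_m\pa_{v_m}\right).
\]
A symmetry is a vector field $X=\sum_m(Q_m\pa_{u_m}+DQ_m\,\pa_{v_m})$ that
commutes with $D$, where the $Q_m$ are local functions. The determining equations
are
\begin{equation}\label{det}
D^2Q_n=a_nQ_{n+1}+c_nQ_n+b_nQ_{n-1}.
\end{equation}
Any two functions $Q_0,Q_1$ extend to a solution of (\ref{det}), so a locality
condition is needed. We call a symmetry \emph{local} if, for some $N$, no $Q_n$
with $n\le0$ involves a site $m>N$, and no $Q_n$ with $n\ge0$ involves a site
$m<-N$. This covers the usual generalized symmetries, which have \emph{finite
range}: $Q_n$ involves only sites within a fixed distance of $n$. A \emph{point}
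symmetry is one of the form
\begin{equation}\label{point}
Q_n=\Phi_n(t,u_n)-\tau(t)v_n .
\end{equation}
It corresponds to the field $\tau\pa_t+\sum\Phi_n\pa_{u_n}$.

Give $u_m$ the weight $2m$ and $v_m$ the weight $2m+1$. The \emph{right order}
$k$ of a symmetry is the supremum of $w-2n$, taken over all $n$ and all weights
$w$ of variables occurring in $Q_n$. The \emph{left order} is the right order
after the reflection $u_n\to-u_{-n}$. This reflection preserves the class
(\ref{chain}) and the family (\ref{toda}).

The \emph{allowed transformations} are
\begin{equation}\label{allowed}
\tilde t=T(t),\qquad \tilde u_n=\nu_n\dot T^{1/2}u_n+\beta_n(t),\qquad \dot T>0,
\end{equation}
with constants $\nu_n\ne0$. They give
\begin{equation}\label{ftilde}
\tilde f_n=\nu_n\dot T^{-3/2}\Bigl(f_n-\dot T^{1/2}\,
\frac{d^2\dot T^{-1/2}}{dt^2}\,u_n\Bigr)+\frac{d^2\beta_n}{d\tilde t^{\,2}},
\qquad \tilde Q_n=\nu_n\dot T^{1/2}Q_n .
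\end{equation}
Thus they preserve the class (\ref{chain}), locality and both orders. Chains
related by (\ref{allowed}) are called \emph{equivalent}.

We write $g_n\sim0$ if $g_n=\sigma_{n+1}-\sigma_n$ for a sequence $\sigma_n$ of
finite range. The relation $\sim$ is preserved by $D$ and by finite range fields
$X$. Three elementary facts will be used repeatedly.
\begin{enumerate}
\item If $g_n\sim0$ and $z$ is one of the $u_m,v_m$, then
$\delta g/\delta z\equiv\sum_n\pa g_n/\pa z=0$, since the sum telescopes.
\item If $\sigma_n$ has finite range and every $\sigma_{n+1}-\sigma_n$ is a
function of $t$ alone, then so is every $\sigma_n$. Indeed, $\pa\sigma_n/\pa z$
is independent of $n$ and vanishes for large $n$.
\item Every sequence of functions of $t$ is $\sim0$.
\end{enumerate}
Throughout, a ``function of $t$'' may also depend on $n$. A prime on a function
of $(t,u_n)$ denotes $\pa_n$.

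\section{The determining equations in operator form}

We use formal pseudodifferential operators $\sum_{j\le m}g_jD^j$ with local
coefficients, multiplied by the Leibniz rule. An operator whose leading
coefficient vanishes nowhere is invertible, and multiplying by it shifts orders
by its own order. The field $X$ acts on the coefficients as a derivation of this
ring.

Define operators $S_n$ of order two by
\begin{equation}\label{ric}
a_nS_n=D^2-c_n-b_nS_{n-1}^{-1}.
\end{equation}
Start from $S_n=a_n^{-1}D^2$ and iterate (\ref{ric}). Each step lowers the order
of the correction by four, so the iteration converges coefficient by coefficient.
Each coefficient of $S_n$ is a sequence of finite range, and
\begin{equation}\label{S}
S_n=a_n^{-1}\left(D^2-c_n-a_{n-1}b_nD^{-2}+O(D^{-3})\right).
\end{equation}
Put $Y_0=1$ and $Y_{n+1}=S_nY_n$ for all $n\in\mathbb Z$. Then $\ord Y_n=2n$ and
\begin{equation}\label{Y}
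D^2Y_n=a_nY_{n+1}+c_nY_n+b_nY_{n-1}.
\end{equation}
To a local function $g$ we assign the operator
\[
\pi(g)=\sum_m\left(\frac{\pa g}{\pa u_m}+\frac{\pa g}{\pa v_m}D\right)Y_m .
\]
Its order is the largest weight of a variable occurring in $g$. We have
$\pi(Dg)=D\circ\pi(g)$. This is clear for $g=t$ and $g=u_m$, it is (\ref{Y}) for
$g=v_m$, and it follows in general by the chain rule.

Given a local symmetry, set $R_n=\pi(Q_n)Y_n^{-1}$. Apply $\pi$ to (\ref{det})
and multiply by $Y_n^{-1}$ on the right. Using the symmetry of the second
derivatives of $f_n$, we get
\begin{align*}
(D^2-c_n)R_n={}&a_nR_{n+1}S_n+b_nR_{n-1}S_{n-1}^{-1}\\
&+X(a_n)S_n+X(c_n)+X(b_n)S_{n-1}^{-1}.
\end{align*}
By (\ref{ric}), the left side is $a_nS_nR_n+b_nS_{n-1}^{-1}R_n$. Applying $X$ to
(\ref{ric}) shows that the second line equals
$-a_nX(S_n)+b_nS_{n-1}^{-1}X(S_{n-1})S_{n-1}^{-1}$. Hence the operators
$E_n=X(S_n)+S_nR_n-R_{n+1}S_n$ satisfy
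\[
a_nE_n=b_nS_{n-1}^{-1}E_{n-1}S_{n-1}^{-1}.
\]
If one $E_n$ is nonzero, then all are, and $\ord E_n=\ord E_0+4|n|$ for $n<0$.
But locality gives $\ord R_n\le2N+1+2|n|$ for $n\le0$, so that
$\ord E_n\le2|n|+\mathrm{const}$. Therefore all $E_n$ vanish:
\begin{equation}\label{zc}
R_{n+1}S_n-S_nR_n=X(S_n).
\end{equation}

The right side of (\ref{zc}) has order at most two. So if $R_n$ or $R_{n+1}$ has
positive order, then both have the same order and the same leading coefficient.
The right order $k$ is thus bounded above, and by reflection so is the left
order. Every local symmetry therefore has finite range, and so has each
coefficient of $R_n$. For $k\ge1$, fact~2 now gives
\begin{equation}\label{R}
R_n=\ell(t)D^k+\cdots,\qquad \ell\not\equiv0,
\end{equation}
with the same $\ell$ for all $n$. Explicitly,
\begin{equation}\label{ell}
\ell\,a_na_{n+1}\cdots a_{n+j-1}=
\begin{cases}\pa Q_n/\pa u_{n+j},&k=2j,\\ \pa Q_n/\pa v_{n+j},&k=2j+1.\end{cases}
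\end{equation}

If both orders are at most one, then $Q_n$ depends only on $t,u_n,v_n$, and
$\pa Q_n/\pa v_n$ is a function of $t$ independent of $n$. The symmetry is then
of the form (\ref{point}). For a non-point symmetry we may thus assume, after a
reflection, that $k\ge2$ and that the left order is at most $k$.

By (\ref{ftilde}) and (\ref{ell}), an allowed transformation replaces $\ell$ by
$\ell\,\dot T^k$. We restrict $t$ to an interval on which $\ell\neq0$, change the
sign of $X$ if necessary, and choose $\dot T=\ell^{-1/k}$. In Sections~4--6 we
therefore have $k\ge2$ and $\ell=1$.

\section{Conditions imposed by a higher symmetry}

Consider Laurent series in $\lambda^{-1}$ with local coefficients, where
$\lambda$ is a formal constant. For $\chi=\lambda+O(1)$, the operator $D+\chi$ is
invertible on these series and raises degrees by one. The substitution
$D\to D+\chi$ therefore makes pseudodifferential operators act on them. Let
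$R[\chi]$ be the result of applying $R$ to $1$ in this action. Its leading term
is that of $R$, with $\lambda$ in place of $D$. We need two further rules.
\begin{enumerate}
\item[(a)] If $R=D^k+\cdots$ and $\hat\chi-\chi=g\lambda^{-j}+\cdots$ with
$j\ge0$, then $R[\hat\chi]-R[\chi]=kg\lambda^{k-1-j}+\cdots$. To see this, write
each $(D+\hat\chi)^i-(D+\chi)^i$ as a telescoping sum.
\item[(b)] If $Z=S[\chi]$ is invertible, then $(RS)[\chi]=Z\,R[\chi+DZ/Z]$. This
holds because $(D+\chi)\circ Z=Z\circ(D+\chi+DZ/Z)$.
\end{enumerate}
By (a), the equation $R_n[\chi_n]=\lambda^k$ determines, one coefficient at a
time, a unique series
\[
\chi_n=\lambda+\chi_n^{(0)}+\chi_n^{(1)}\lambda^{-1}+\cdots .
\]
Its coefficients have finite range. Put $Z_n=S_n[\chi_n]$. By (\ref{S}),
\[
a_nZ_n=\chi_n^2+D\chi_n-c_n-a_{n-1}b_n\lambda^{-2}+O(\lambda^{-3}).
\]
Define $\rho_n^{(0)}=-\log|a_n|$ and
$\sum_{j\ge1}\rho_n^{(j)}\lambda^{-j}=\log(\lambda^{-2}a_nZ_n)$, so that
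$DZ_n/Z_n=\sum_{j\ge0}\lambda^{-j}D\rho_n^{(j)}$. With $p_n=\chi_n^{(0)}$,
expansion gives
\begin{equation}\label{rho}
\begin{aligned}
\rho_n^{(1)}&=2p_n,\\
\rho_n^{(2)}&=2\chi_n^{(1)}-p_n^2+Dp_n-c_n,\\
\rho_n^{(3)}&=2\chi_n^{(2)}+2p_nc_n+\{p_n,\chi_n^{(1)}\},\\
\rho_n^{(4)}&=-a_{n-1}b_n+\{p_n,\chi_n^{(1)},\chi_n^{(2)},\chi_n^{(3)},c_n\}.
\end{aligned}
\end{equation}
Braces stand for polynomials in the listed quantities and their $D$-derivatives.

Evaluate (\ref{zc}) at $\chi_n$. Since $(S_nR_n)[\chi_n]=\lambda^kZ_n$, rule (b)
gives
\[
R_{n+1}[\chi_n+DZ_n/Z_n]-R_{n+1}[\chi_{n+1}]=X(S_n)[\chi_n]/Z_n .
\]
Suppose that $X(S_n)=a_n^{-1}e_nD^{2-m}+O(D^{1-m})$ for all $n$. The right side
is then $e_n\lambda^{-m}+\cdots$, and rule (a) yields
\begin{equation}\label{cl}
\chi_{n+1}^{(j)}-\chi_n^{(j)}=
\begin{cases}
D\rho_n^{(j)},&0\le j<k-1+m,\\
D\rho_n^{(j)}-e_n/k,&j=k-1+m.
\end{cases}
\end{equation}
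We may always take $m=0$ and $e_n=-X(\log|a_n|)$.

\subsection*{The condition $j=0$}

As $k\ge2$, we have $p_{n+1}-p_n=-D\log|a_n|$. Applying $\delta/\delta v_n$ gives
$\pa_n\log|a_n|=-\pa_n\log|a_{n-1}|$. The left side is free of $u_{n-1}$ and the
right side is free of $u_{n+1}$, so both depend only on $t$ and $u_n$. Hence
there are functions $\varphi_n(t,u_n)$ with
\begin{equation}\label{phi}
\log|a_n|=\varphi_n-\varphi_{n+1},\qquad p_n=D\varphi_n .
\end{equation}
Here the functions of $t$ produced by integration, and by fact~2, have been
absorbed into $\varphi_n$. In particular $e_n\sim0$, so (\ref{cl}) gives
\begin{equation}\label{cl0}
D\rho_n^{(j)}\sim0,\qquad 0\le j\le k-1 .
\end{equation}

\subsection*{The condition $j=1$}

This reads $D^2\varphi_n\sim0$. Applying $\delta/\delta v_n$ gives
$\varphi_n''v_n+\pa_t\varphi_n'=0$. Thus $\varphi_n'=-\kappa_n$ is a constant,
and $\kappa_nf_n\sim0$. Applying $\delta/\delta u_n$ now gives
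\begin{equation}\label{adj}
\kappa_{n-1}a_{n-1}+\kappa_nc_n+\kappa_{n+1}b_{n+1}=0 .
\end{equation}
Differentiate with respect to $u_{n+1}$ and use
$\pa_{n+1}c_n=\pa_na_n=-\kappa_na_n$. The result is
\begin{equation}\label{adj2}
\kappa_n^2a_n=\kappa_{n+1}\,\pa_{n+1}b_{n+1}.
\end{equation}
If $\kappa_{n+1}=0$ for some $n$, then $\kappa_n=0$, and the recursion
(\ref{adj}) makes all the $\kappa_m$ vanish. So either every $\kappa_n$ is zero,
or none is.

\section{The harmonic case}

Let all $\kappa_n$ vanish. Then $a_n$ and $p_n$ are functions of $t$. By
(\ref{S}) we may use (\ref{cl}) with $m=2$ and $e_n=-X(c_n)$, and now
$k-1+m\ge3$.

The relation $j=1$ shows that $\chi_n^{(1)}$ is a function of $t$. The relation
$j=2$ becomes
\[
\chi^{(2)}_{n+1}-\chi_n^{(2)}=-Dc_n+\text{a function of }t .
\]
Since $\pa_{n+1}c_n=\pa_na_n=0$, applying $\delta/\delta v_n$ gives
$\pa_nc_n=-\pa_nc_{n+1}$. As before, both sides depend only on $t$ and $u_n$.
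Hence there are functions $\omega_n(t,u_n)$ with
\[
c_n=\omega_n-\omega_{n-1},\qquad
\chi_n^{(2)}=-D\omega_{n-1}+\text{a function of }t .
\]
In particular $X(c_n)\sim0$, so $D\rho_n^{(3)}\sim0$ even when $k=2$. By
(\ref{rho}) this means
\[
D^2\omega_n+D\bigl((p_{n+1}-p_n)\,\omega_n\bigr)\sim0 .
\]
Apply $\delta/\delta v_n$. The only term containing a velocity is
$2\omega_n''v_n$, so $\omega_n'=\gamma_n(t)$. Then $\delta/\delta u_n$ shows that
\[
\gamma_{n-1}a_{n-1}+\gamma_nc_n+\gamma_{n+1}b_{n+1}
\]
is a function of $t$. Its derivatives with respect to $u_{n-1}$ and $u_n$ give
\[
\gamma_{n-1}\gamma_n=0,\qquad \gamma_n^2+\gamma_{n+1}\pa_nb_{n+1}=0
\]
for all $n$. Multiplying the second equation by $\gamma_n$ gives $\gamma_n^3=0$.
Thus $c_n$ is a function of $t$, and $\pa_nb_n=\pa_{n-1}c_n=0$.

Now $\ord X(S_n)\le-2$, so we may take $m=4$. The first line of (\ref{cl}) then
holds for all $j\le4$. The quantities $\chi_n^{(2)}$ and $\rho_n^{(3)}$ are
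functions of $t$, and hence so is $\chi_n^{(3)}$. The relation $j=4$ reduces to
$D(a_{n-1}b_n)\sim0$. Applying $\delta/\delta v_{n-1}$ gives
$a_{n-1}\pa_{n-1}b_n=0$.

All of $a_n,b_n,c_n$ are therefore functions of $t$. \emph{The chain is linear.}

\section{The exponential case}

Let no $\kappa_n$ vanish. Then $\tilde t=t$,
$\tilde u_n=-\varphi_n-\log|\kappa_n|$ is an allowed transformation. It multiplies
$Q_n$ by the constant $\kappa_n$ and $S_n$ by $\kappa_{n+1}/\kappa_n$, so it
leaves $R_n$ and $p_n$ unchanged. Dropping tildes, we have
\[
a_n=\varepsilon_n\me^{r_n},\qquad p_n=-v_n,\qquad\kappa_n=1 .
\]
Equations (\ref{adj2}) and (\ref{adj}) give
\[
b_{n+1}=a_n-\psi_n',\qquad c_n=-a_n-a_{n-1}+\psi_n'
\]
for some functions $\psi_n(t,u_n)$. After absorbing functions of $t$ into
$\psi_n$, the chain is
\begin{equation}\label{near}
f_n=a_n-a_{n-1}+h_n,\qquad h_n=\psi_n-\psi_{n-1}.
\end{equation}

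\subsection{$k\ge3$}

The relation (\ref{cl}) with $j=1$ and $m=0$ gives
$\chi_n^{(1)}=-2(a_{n-1}+\psi_{n-1})$, up to a function of $t$. Therefore
\[
-\rho_n^{(2)}\sim v_n^2+2a_n+4\psi_n+\psi_n' .
\]
By (\ref{cl0}), $D\rho_n^{(2)}\sim0$. Applying $\delta/\delta v_n$, we obtain
\[
2(\psi_n-\psi_{n-1})+4\psi_n'+\psi_n''=0 .
\]
Differentiation with respect to $u_{n-1}$ gives $\psi_{n-1}'=0$ for all $n$. The
same equation then gives $h_n=0$, which is the Toda lattice.

\subsection{$k=2$}

The left order is also at most two, so $Q_n$ depends only on
$t,u_{n-1},u_n,u_{n+1},v_n$. We have $\pa_{n+1}Q_n=a_n$ by (\ref{ell}), and
$R_n=D^2+(\pa Q_n/\pa v_n)D+\cdots$. The coefficient of $\lambda$ in
$R_n[\chi_n]=\lambda^2$ gives $\pa Q_n/\pa v_n=-2p_n=2v_n$. Hence
\[
Q_n=U_n+W_n(t,u_{n-1},u_n),\qquad U_n=v_n^2+a_n+a_{n-1}.
\]
From (\ref{near}) we find
\[
DU_n=a_n(v_{n+1}+v_n)-a_{n-1}(v_n+v_{n-1})+2v_nh_n .
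\]
Differentiating once more, we can write the determining equation (\ref{det}) as
\begin{equation}\label{k2}
\begin{aligned}
0={}&a_n(h_{n+1}+3h_n)-a_{n-1}(3h_n+h_{n-1})+2h_n^2+2v_nDh_n\\
&+D^2W_n-a_n(W_{n+1}-W_n)+a_{n-1}(W_n-W_{n-1})\\
&-\psi_n'(U_n+W_n)+\psi_{n-1}'(U_{n-1}+W_{n-1}).
\end{aligned}
\end{equation}
The terms quadratic in the velocities give
\begin{equation}\label{W}
\pa_n^2W_n=-\psi_n',\qquad \pa_n\pa_{n-1}W_n=\psi_{n-1}',\qquad
\pa_{n-1}^2W_n=-\psi_{n-1}' .
\end{equation}
The last two equations are compatible only if $\psi''_{n-1}=0$. So all $\psi_n$
and $W_n$ are polynomials in the displacements. The velocity free part of
(\ref{k2}) is then a combination of $1,a_n,a_{n-1},a_{n-2}$ with polynomial
coefficients, and each coefficient must vanish.

The coefficient of $a_{n-2}$ gives $\pa_{n-1}W_n=\psi_{n-1}'$. Differentiating
with respect to $u_n$ and using (\ref{W}), we get $\psi_{n-1}'=0$. Thus
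$h_n=h_n(t)$ and $W_n=w_n(t)u_n+z_n(t)$. The coefficient of $a_n$ is
\[
w_n-W_{n+1}+W_n+h_{n+1}+3h_n ,
\]
so all $w_n$ vanish. The coefficients of $a_n$ and $a_{n-1}$ now give
\[
z_{n+1}-z_n=h_{n+1}+3h_n,\qquad z_n-z_{n-1}=3h_n+h_{n-1}.
\]
Shifting the second equation and comparing, we find $h_{n+1}=h_n$. A force $h(t)$
common to all atoms is removed by a common translation $\beta(t)$, and again we
reach (\ref{toda}).

Together with Sections~3--5, this proves the main result.

\begin{theorem}
If a chain (\ref{chain}) has a local symmetry that is not a point symmetry, then
on some time interval it is linear or equivalent to the Toda lattice
(\ref{toda}).
\end{theorem}

For the class (\ref{diff}) the equivalence can be made more precise. Suppose that
(\ref{allowed}) takes (\ref{diff}) into (\ref{toda}). Then
$\log|a_n|=\tilde u_{n+1}-\tilde u_n$, up to a function of $t$. This must depend
on the displacements only through $r_n$, so all $\nu_n$ equal one constant $\nu$.
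Translation invariance and (\ref{ftilde}) then give $d^2\dot T^{-1/2}/dt^2=0$,
so $T$ is fractional linear. The transformation is thus one of those used in
\cite{LTW}.

If moreover the forces do not depend on time, then $\nu\dot T^{1/2}$ and
$\beta_{n+1}-\beta_n$ are constant. The chain is then
\begin{equation}\label{auto}
\ddot u_n=g_n\me^{\kappa r_n}-g_{n-1}\me^{\kappa r_{n-1}}+h,
\end{equation}
with constants $\kappa\ne0$, $g_n\ne0$ and $h$. Conversely, a scaling and
translations take (\ref{auto}) into (\ref{toda}).

\section{Symmetries of the Toda lattice}

We first recall the Toda hierarchy \cite{F}. Let $L$ be the tridiagonal matrix
with $L_{n,n+1}=1$, $L_{nn}=v_n$ and $L_{n+1,n}=a_n=\varepsilon_n\me^{r_n}$. Let
$L_-$ be its strictly lower part, and put $L_+=L-L_-$. Equation (\ref{toda})
gives $DL=[L_+,L]$, and hence
\[
D(L^k)=[L^k,L_-]=[L_+,L^k].
\]
Set $Q_n^{(k)}=(L^k)_{nn}$ and $J_n=a_n(L^k)_{n,n+1}$. The $(n,n)$ entry of the
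first commutator and the $(n,n+1)$ entry of the second give
\[
DQ_n^{(k)}=J_n-J_{n-1},\qquad DJ_n=a_n\bigl(Q_{n+1}^{(k)}-Q_n^{(k)}\bigr).
\]
So $Q^{(k)}$ solves (\ref{det}). Its variable of highest weight occurs only in
the term $a_n\cdots a_{n+j-1}$ if $k=2j$, and only in
$a_n\cdots a_{n+j-1}v_{n+j}$ if $k=2j+1$. By (\ref{ell}) it has right order $k$
and $\ell=1$.

Now take any local symmetry of right order $k\ge2$. On an interval where
$\ell\ne0$, normalize $\ell$ by $\dot T=|\ell|^{-1/k}$ and $\nu_n=1$. The
constants of Section~4 are then $\kappa_n=\dot T^{-1/2}$. So $\ell$ is locally
constant where it is nonzero, and by continuity it is constant on $I$.
Subtracting $\ell Q^{(k)}$ lowers the right order. We are thus left with the case
$k\le1$, where
\[
R_n=\ell(t)D+s_n+q_nD^{-1}+\cdots,\qquad
s_n=\pa_nQ_n,\qquad q_n=a_{n-1}\frac{\pa Q_n}{\pa v_{n-1}},
\]
and $\ell=\pa Q_n/\pa v_n$ may be zero. The coefficients of $D^2$ and $D$ in
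(\ref{zc}) are
\begin{gather}
s_{n+1}-s_n-2\dot\ell-\ell(v_{n+1}-v_n)=-(Q_{n+1}-Q_n),\label{t1}\\
q_{n+1}-q_n=\ddot\ell+2Ds_n.\label{t2}
\end{gather}
By (\ref{t1}) and fact~2, $Q_n+\pa_nQ_n=\ell v_n+2n\dot\ell+g(t)$, with $g$
independent of $n$. Hence
\[
Q_n=\ell v_n+2n\dot\ell+g(t)+\me^{-u_n}H_n,
\]
where $H_n$ involves only $t$ and sites $m<n$. Then $s_n=-\me^{-u_n}H_n$ and
$q_{n+1}=\varepsilon_n\me^{-u_n}\pa H_{n+1}/\pa v_n$. Neither $q_n$ nor $DH_n$
contains $v_n$, so differentiating (\ref{t2}) with respect to $v_n$ gives
\[
2H_n=\varepsilon_n\,\pa^2H_{n+1}/\pa v_n^2 .
\]
Iteration expresses $H_n$ as a multiple of
$\pa_{v_n}^2\cdots\pa_{v_{n+j-1}}^2H_{n+j}$. This vanishes for large $j$, because
the range is finite. So $H_n=0$. Now (\ref{t2}) gives $\ddot\ell=0$, and
(\ref{det}) gives $\ddot g=0$. We have shown that the known symmetries are the
only ones.

\begin{theorem}
A basis for the local symmetries of (\ref{toda}) is given by
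\[
Q_n=1,\qquad Q_n=t,\qquad Q_n=tv_n+2n,\qquad Q_n=(L^k)_{nn}\quad(k\ge1).
\]
\end{theorem}

\section{Dimension of the symmetry algebra}

We return to the class (\ref{diff}). Here $a_n=a_n(t,r_n)$,
$b_n=b_n(t,r_{n-1})$ and $c_n=-a_n-b_n$. Call bond $n$ \emph{anharmonic} if there
is no time interval on which $A_n$ and $B_{n+1}$ are both affine in $r_n$. We
assume that there are at least two anharmonic bonds. Let $d$ be the least
distance between two of them, and number the sites so that bonds $0$ and $d$ are
anharmonic. We also assume that the chain is not equivalent to (\ref{toda}) on
any time interval. By Theorem~1, every local symmetry has the form (\ref{point}).

The velocity terms of (\ref{det}) give
$\Phi_n=(\dot\tau/2+\sigma_n)u_n+\mu_n(t)$, with constants $\sigma_n$. What
remains is
\begin{equation}\label{pd}
\begin{aligned}
\tfrac12\dddot\tau\,u_n+\ddot\mu_n+(\sigma_n-\tfrac32\dot\tau)f_n-\tau\pa_tf_n
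\qquad\qquad\\
=a_n(\Phi_{n+1}-\Phi_n)-b_n(\Phi_n-\Phi_{n-1}).
\end{aligned}
\end{equation}
Put $\theta_n=\sigma_{n+1}-\sigma_n$. Apply to (\ref{pd}) the operators
$\sum_m\pa_m$, $\pa_{n+1}$ and $\pa_{n-1}$ in turn, and shift $n$ in the last
result. This gives
\begin{gather}
\tfrac12\dddot\tau=a_n\theta_n-b_n\theta_{n-1},\label{p1}\\
\tau\pa_ta_n+(2\dot\tau+\theta_n)a_n+(\Phi_{n+1}-\Phi_n)\pa_ra_n=0,\label{p2}\\
\tau\pa_tb_{n+1}+(2\dot\tau-\theta_n)b_{n+1}
+(\Phi_{n+1}-\Phi_n)\pa_rb_{n+1}=0.\label{p3}
\end{gather}

\subsection*{a) The form of the vector field}

Differentiating (\ref{p1}) in the bond lengths shows that $\theta_n\ne0$ is
possible only if $a_n$ and $b_{n+1}$ are functions of $t$. In particular
$\theta_0=0$.

Suppose that $\theta_1\ne0$. Then $\dddot\tau=2a_1\theta_1\ne0$, so there is an
interval on which $\tau$ has no zeros. There put $w=\exp\int dt/\tau$, a strictly
monotone function. By (\ref{p2}) and (\ref{p3}), $\tau^2a_1$ and $\tau^2b_2$ are
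nonzero constant multiples of $w^{-\theta_1}$ and $w^{\theta_1}$. Also
$\theta_2\tau^2a_2$ is a constant multiple, possibly zero, of $w^{-\theta_2}$.
But (\ref{p1}) for $n=1,2$ gives $\theta_1(a_1+b_2)=\theta_2a_2$. This
contradicts the linear independence of distinct powers of $w$.

So $\theta_1=0$. Then (\ref{p1}) gives $\dddot\tau=0$ and, recursively,
$\theta_n=0$ for all $n$. We write $\sigma_n=\sigma$.

\subsection*{b) Symmetries with $\tau=0$}

On an anharmonic bond, (\ref{p2}) and (\ref{p3}) show that
$\sigma r_n+\mu_{n+1}-\mu_n$ vanishes on an interval of values of $r_n$, for a
dense set of times. Hence $\sigma=0$, $\mu_1=\mu_0$ and $\mu_{d+1}=\mu_d$.
Equation (\ref{pd}) becomes
\[
\ddot\mu_n=a_n(\mu_{n+1}-\mu_n)-b_n(\mu_n-\mu_{n-1}).
\]
Evaluate the coefficients along any fixed smooth choice of admissible $r_n(t)$.
The equations with $1\le n\le d$ form a closed linear system of second order for
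$\mu_1,\dots,\mu_d$. The pair $\mu_0=\mu_1$ determines all the other $\mu_n$
recursively. These symmetries therefore span a space of dimension at most $2d$.

\subsection*{c) The possible functions $\tau$}

Since $\tau$ is a quadratic polynomial, at most three further dimensions are
available. If $d\ge2$, bond $1$ is not anharmonic, so $a_1=a_1(t)$ on some
interval. There (\ref{p2}) reads $2a_1\dot\tau+\dot a_1\tau=0$, which fixes the
polynomial $\tau$ up to a factor. The total dimension is thus at most $5$ for
$d=1$, and at most $2d+1$ for $d\ge2$.

\subsection*{d) Chains attaining the bounds}

For $d=1$, the inverse cube forces have the five-dimensional algebra $NS_{5,1}$
of \cite{LTW}. For $d\ge2$, take $\ddot u_n=V_n'(r_n)-V_{n-1}'(r_{n-1})$, with
$V_n'(r)=r+r^3$ if $d$ divides $n$ and $V_n'(r)=r$ otherwise. The functions
\[
Q_n=y(t)\cos\frac{\pi j(2n-1)}{2d},\qquad
\ddot y=-4y\sin^2\frac{\pi j}{2d},\qquad j=0,\dots,d-1,
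\]
solve $\ddot Q_n=Q_{n+1}-2Q_n+Q_{n-1}$. They also satisfy $Q_{n+1}=Q_n$ on every
anharmonic bond, so they solve (\ref{det}). Together with $Q_n=v_n$ they give
$2d+1$ independent symmetries.

\begin{theorem}
Let a chain (\ref{diff}) have at least two anharmonic bonds, and let $d$ be the
least distance between two such bonds. Suppose that the chain is not equivalent
to the Toda lattice on any time interval. Then all its local symmetries are point
symmetries, and they form a Lie algebra of dimension at most $\max(5,2d+1)$. This
bound is attained for every $d\ge1$.
\end{theorem}

\section{Conclusions}

The results can be summarized as follows.
\begin{enumerate}
\item Consider a chain (\ref{chain}) that is not linear on any time interval. It
has a non-point local symmetry on some time interval if and only if it is
equivalent to the Toda lattice on some time interval. In that case Theorem~2
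lists all its local symmetries there.
\item Suppose that in the diatomic model (\ref{di}) one of the four families
$F_n$, $G_n$, $K_n$, $P_n$ is nonlinear for every $n$ and on every time interval.
Then $d\le2$. Apart from the Toda case, \emph{the algebra of local symmetries of
all orders is at most five-dimensional}. It coincides with the point symmetry
algebra studied in \cite{LTW}.
\item If anharmonic bonds are sparser, the sharp bound grows to $2d+1$.
\item Among time independent nonlinear chains (\ref{diff}), exactly the chains
(\ref{auto}) have higher local symmetries.
\end{enumerate}

As an example, consider the mechanical chain
\[
M_n\ddot u_n=V_n'(r_n)-V_{n-1}'(r_{n-1}),\qquad M_n>0,\quad V_n''\neq0,
\]
with at least one nonquadratic potential. In (\ref{auto}) we have $a_n=b_{n+1}$,
which here means $M_n=M_{n+1}$. So a single pair of unequal masses excludes all
higher local symmetries, whatever the potentials.

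In particular, let $V_n=\me^{r}$, with masses not all equal. This includes the
diatomic Toda chain. Here $d=1$, and (\ref{p2}) becomes
\[
2\dot\tau+(\dot\tau/2+\sigma)r_n+\mu_{n+1}-\mu_n=0,
\]
so $\ddot\tau=0$. The local symmetries of all orders are therefore spanned by
just four elements: $Q_n=1$, $t$, $v_n$ and $tv_n+2n$.

These statements concern symmetries that are local in the displacements and
velocities. Nonlocal symmetries, three-body forces and velocity dependent forces
are not covered.

\end{document}
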